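# Langevin dynamics is stable for all time: the sharp generalization rate without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, how much the Langevin diffusion can overfit a bounded non-convex loss. With $n$ samples and inverse temperature $\beta_0\le\beta\le n$, the worst expected generalization gap over all dimensions, losses and training times is of order $\min\{\beta^{3/2}/n,\sqrt{\beta/n}\}$. Earlier time-uniform bounds of order $1/n$ were exponential in $\beta$. We also prove that mini-batch stochastic gradient Langevin dynamics (SGLD) with square-summable step sizes is $O(1/n)$-stable at every iteration, with polynomial constants. Both upper bounds come from a perturbation inequality for reversible Markov processes that is uniform in time and involves no spectral gap.

## 1. The problem and previous results

Let $\ell:\mathbb R^d\times\mathcal Z\to[0,1]$ be a loss, with each $\ell(\cdot,z)$ Lipschitz and $C^2$. Let $S=(Z_1,\dots,Z_n)\sim\nu^{\otimes n}$ and $L_S=\frac1n\sum_j\ell(\cdot,Z_j)$. Fix $\beta\ge1$ and put $\gamma=N(0,I_d)$. The Langevin diffusion is
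$$dW_t=-\big(W_t+\beta\nabla L_S(W_t)\big)dt+\sqrt2\,dB_t,\qquad W_0\sim\gamma. \tag{1}$$
After rescaling space and time, this covers any positive weight decay with the matching Gaussian initialization, as in [5, 10].

SGLD [13] is the iteration
$$W_k=(1-\eta_k)W_{k-1}-\eta_k\beta\sum_{j=1}^np_{kj}\nabla\ell(W_{k-1},Z_j)+\sqrt{2\eta_k}\,\xi_k,\qquad W_0\sim\gamma. \tag{2}$$
Here $0<\eta_k\le\frac12$ and $\xi_k\sim\gamma$. Each $p_k$ is a random probability vector with $\mathbb Ep_{kj}=1/n$. The variables $S$, $W_0$, $\xi_k$ and $p_k$ are all independent. This includes freshly drawn mini-batches of any size.

For an output $W$, write $\mathrm{gen}=\mathbb E[\int\ell(W,z)\,\nu(dz)-L_S(W)]$. Two datasets are *neighbours* if they differ in one entry. We use $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\mathrm{TV}\le H$. The letters $c,C$ denote positive universal constants.

Known bounds fall into three groups. Below, $L$ is the Lipschitz constant of the loss.

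* **Bounds that grow with time.** The information-theoretic SGLD bounds of Pensia, Jog and Loh [3], Bu, Zou and Veeravalli [2], and Liu, Yu, Wang and Liao [1] become trivial as $\sum\eta_k\to\infty$. So do the stability bounds of Mou et al. [4], which are $O(\beta L\sqrt t/n)$ for (1) and $O(\beta L\sqrt{\sum\eta_k}/n)$ for SGLD.
* **Time-uniform bounds through mixing.** Li, Luo and Qiao [5] obtain $O(e^{4\beta}\beta L/n)$ for (1). The SGLD bounds in [6–9] rely on contraction rates or log-Sobolev constants. For general non-convex losses these are also exponential in $\beta$.
* **Time-uniform bounds of order $n^{-1/2}$.** These include the PAC-Bayes bound with weight decay in [4]. Harel et al. [10] removed all dependence on the landscape. For (1), their entropy bound gives $|\mathrm{gen}|=O(\sqrt{\beta/n})$ at all times.

At equilibrium, the Gibbs distribution has $|\mathrm{gen}|\le\beta/(2n)$ [11]. This leaves two questions. Does the rate $1/n$ hold throughout training without an exponential constant? Can the dynamics overfit much more than its own equilibrium? We answer both affirmatively.

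## 2. Results

Let $\rho_t^S$ be the law of $W_t$ given $S$. Let CMI denote the conditional mutual information $I(W_t;R\mid Z^\pm)$ of [12], where uniform signs $R$ select $S$ from $n$ independent pairs $Z^\pm$.

**Theorem 1 (upper bound).** For (1), in every dimension, at every time $t$ and for all neighbours $S,S'$,
$$H(\rho_t^S,\rho_t^{S'})\le C\beta^{3/2}/n .$$
Moreover,
$$\mathrm{CMI}\le\min\{C\beta^3/n,\ \beta\},\qquad|\mathrm{gen}|\le C\min\{\beta^{3/2}/n,\ \sqrt{\beta/n}\}.$$

No Lipschitz or smoothness constant appears.

**Theorem 2 (matching lower bound).** There are universal constants $\beta_0,t_*$ with the following property. Whenever $\beta_0\le\beta\le n$, there are a dimension $d\le\beta$, a distribution $\nu$ and a smooth loss in $[0,1]$ such that (1) at time $t_*$ satisfies
$$\mathrm{gen}\ge c\min\{\beta^{3/2}/n,\ \sqrt{\beta/n}\}.$$

Thus, in this range, the rate of [10] is optimal exactly when $\beta\gtrsim\sqrt n$. For $\beta\le\sqrt n$, the dynamics can overfit by a factor of order $\sqrt\beta$ more than any Gibbs distribution at that temperature. Since $|\mathrm{gen}|\le\sqrt{2\,\mathrm{CMI}/n}$ [12], the CMI bound in Theorem 1 is also sharp.

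**Theorem 3 (SGLD).** Suppose each $\ell(\cdot,z)$ is $C^3$, and put $\Lambda=d+\beta+\sup(|\nabla\ell|+|\nabla^2\ell|+|\nabla^3\ell|)$. For (2), every step-size schedule, every $N$ and all neighbours $S,S'$,
$$\mathrm{TV}(\rho_N^S,\rho_N^{S'})\le\frac1n\Big(C\beta^{3/2}+\Lambda^C\sum_{k=1}^N\eta_k^2\Big).$$
The same bound holds for $|\mathrm{gen}|$.

SGLD was introduced with schedules satisfying $\sum\eta_k=\infty$ and $\sum\eta_k^2<\infty$ [13]. For these schedules, Theorem 3 is, to our knowledge, the first time-uniform $O(1/n)$ bound with polynomial constants for general bounded smooth non-convex losses.

The upper bounds hold for any evaluation loss in $[0,1]$, including the 0–1 error. For a test distribution $\mu\ne\nu$, add $\mathrm{TV}(\nu,\mu)$. This gives out-of-distribution bounds of the form studied in [1] that remain informative as training continues.

We will use the standard exchange identity. Let $S'$ be $S$ with $Z_1$ replaced by an independent copy. If $\int g(w,z)\,\nu(dz)=0$ for all $w$, then
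$$\mathbb E\,g(W,Z_1)=\mathbb E\int g(w,Z_1)\,(\rho^S-\rho^{S'})(dw). \tag{3}$$
Applied to each sample, this shows that a TV bound for neighbours is also a bound on $|\mathrm{gen}|$.

### The perturbation inequality

Let $(\Omega,\pi)$ be a probability space with a Dirichlet form $\mathcal E(f,v)=\int\Gamma(f,v)\,dJ$ of one of two types.

* **Diffusion.** The set $\Omega\subseteq\mathbb R^d$ is open, $\pi$ has a positive continuous density, $J=\pi$, and $\Gamma(f,v)=\nabla f\cdot\nabla\bar v$. The domain is $\mathcal D=\{f:f,\nabla f\in L^2(\pi)\}$.
* **Jump process.** The measure $J$ on $\Omega^2$ is symmetric, with marginal at most a multiple of $\pi$. Here $\Gamma(f,v)=\frac12(f(x)-f(y))\overline{(v(x)-v(y))}$ and $\mathcal D=L^2(\pi)$.

Let $u,a$ be measurable functions with values in $[-1,1]$. The function $u$ is defined on $\Omega$. The function $a$ is defined on the space carrying $J$, and is symmetric in the jump case. Put
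$$m_\zeta=e^{\zeta u}\pi,\qquad\mathcal E_\zeta(f,v)=\int e^{\zeta a}\,\Gamma(f,v)\,dJ.$$
For real $\zeta$, let $P_t^\zeta$ be the Markov semigroup of $\mathcal E_\zeta$ on $L^2(m_\zeta)$.

**Theorem 4.** For all $t\ge0$ and $\varepsilon\in[0,1]$:

(a) $\|P_t^\varepsilon-P_t^0\|_{L^q(\pi)\to L^q(\pi)}\le30\,\varepsilon\sqrt q$ for every integer $q\ge4$.

(b) $H^2(\rho P_t^\varepsilon,\rho P_t^0)\le C\varepsilon^2\big(1+\mathrm{KL}(\rho\|\pi)\big)$ for every initial law $\rho$.

The proof continues the process to complex $\zeta$ and applies Cauchy's estimate. Its first step is the classical sector inequality behind $L^p$ analyticity and $p$-ellipticity [14, 15]. Complex multiplicative perturbations of elliptic operators also appear in [16]. The estimate we need is an absolute bound, for all times, on a strip of width of order $q^{-1/2}$.

## 3. Proof of Theorem 4

Fix an integer $q\ge4$ and put $q'=q/(q-1)$. Let
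$$\omega=\frac1{2\sqrt q},\qquad\mathcal O=\{\zeta:|\mathrm{Re}\,\zeta|<\tfrac54,\ |\mathrm{Im}\,\zeta|<\omega\}.$$

**Proposition 5.** For every $t>0$, the map $\zeta\mapsto P_t^\zeta$ extends holomorphically to $\mathcal O$, with $\|P_t^\zeta\|_{L^q(\pi)\to L^q(\pi)}\le15$.

*Proof.* **Step 1: a sector inequality.** Let $h_N(r)=r^{q-2}/(1+r^{q-2}/N)$ and $\phi_N(w)=w\,h_N(|w|)$ for $w\in\mathbb C$. As a map of $\mathbb R^2$, $\phi_N$ is $C^1$ with bounded derivative. Hence it maps $\mathcal D$ into $\mathcal D$.

For $w\neq0$, set $\kappa=|w|h_N'(|w|)/h_N(|w|)\in[0,q-2]$. Write $\xi\in\mathbb C$ as $\frac w{|w|}(X+iY)$ with $X,Y$ real. Then
$$\xi\,\overline{D\phi_N(w)\xi}=h_N(|w|)\big((1+\kappa)X^2+Y^2+i\kappa XY\big).$$
In absolute value, the imaginary part is at most $\kappa/(2\sqrt{1+\kappa})\le\sqrt q/2$ times the real part. Since $\arctan(4\omega)\ge3\omega$, this number lies in the convex cone $\{|\arg|\le\pi/2-3\omega\}$.

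In the diffusion case, $\Gamma(f,\phi_N(f))$ is a sum of such numbers. In the jump case, it is an integral of them along the segment from $f(y)$ to $f(x)$. Therefore
$$|\arg\Gamma(f,\phi_N(f))|\le\pi/2-3\omega. \tag{4}$$

**Step 2: the resolvent.** Let $\zeta=x+iy\in\mathcal O$ and $\mathrm{Re}\,\lambda>0$. Put $\varrho=e^{-2i\omega}$ if $\mathrm{Im}\,\lambda\ge0$, and $\varrho=e^{2i\omega}$ otherwise. The arguments of $\varrho e^{iyu}$ and $\varrho e^{iya}$ lie in $[-3\omega,-\omega]$ in the first case and in $[\omega,3\omega]$ in the second. Consequently
$$\mathrm{Re}(\varrho\lambda e^{\zeta u})\ge c_\lambda e^{xu},\qquad c_\lambda:=\cos(3\omega)\,(\mathrm{Re}\,\lambda+\omega|\mathrm{Im}\,\lambda|). \tag{5}$$

Given $g\in L^2(\pi)$, consider the equation
$$\lambda\int f\bar v\,dm_\zeta+\mathcal E_\zeta(f,v)=\int g\bar v\,dm_\zeta\qquad\text{for all }v\in\mathcal D.$$
After multiplication by $\varrho$, the left side is coercive on $\mathcal D$. By Lax–Milgram there is a unique solution $f=R_\zeta(\lambda)g$. It is holomorphic in $(\zeta,\lambda)$, because inversion preserves holomorphy.

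Now let $g\in L^q$ and take $v=\phi_N(f)$. Multiply by $\varrho$ and take real parts. By (4), the term $\mathcal E_\zeta$ contributes a nonnegative amount. Write $h=h_N(|f|)$. Since $h\le|f|^{q-2}$, we have $(|f|h)^{q'}\le|f|^2h$. So (5) and Hölder's inequality give
$$c_\lambda\int|f|^2h\,dm_x\le\|g\|_{L^q(m_x)}\Big(\int|f|^2h\,dm_x\Big)^{1/q'}.$$
Divide, and let $N\to\infty$. This gives $\|R_\zeta(\lambda)\|_{L^q(m_x)\to L^q(m_x)}\le1/c_\lambda$. The family is locally bounded on $L^q$ and holomorphic when paired with the dense subspace $L^2\subset L^{q'}$. It is therefore holomorphic on $L^q$.

**Step 3: the semigroup.** Define
$$P_t^\zeta=\frac{(q-1)!}{2\pi i\,t^{q-1}}\int_{\mathrm{Re}\,\lambda=q/t}e^{\lambda t}R_\zeta(\lambda)^q\,d\lambda .$$
For real $\zeta$ this is the Markov semigroup, by Laplace inversion and the spectral theorem. Substitute $\lambda=(q+is)/t$. The norm on $L^q(m_x)$ is then at most
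$$\frac{(q-1)!\,e^q}{2\pi\cos^q(3\omega)}\int_{\mathbb R}\frac{ds}{(q+\omega|s|)^q}=\frac{q!\,e^qq^{-q}}{\pi\omega(q-1)\cos^q(3\omega)}\le8.$$
Here we used $q!\,e^qq^{-q}\le2.56\sqrt q$ and $\cos^{-q}(3\omega)\le3.5$ for $q\ge4$. The integral converges uniformly in $\zeta$, so it is holomorphic. Passing from $m_x$ to $\pi$ costs a factor $e^{2|x|/q}\le e^{5/8}$, and $8e^{5/8}<15$. ∎

**Proof of (a).** Cauchy's estimate gives $\|\partial_\zeta P_t^\zeta\|\le15/\omega$ on $[0,1]$. Integrate over $[0,\varepsilon]$. ∎

**Proof of (b).** First suppose $d\rho/d\pi\le e^K$, and take $q=\max\{4,\lceil K\rceil\}$. Then $\|d\rho/d\pi\|_{q'}\le e$. Let $p_\zeta$ be the image of $d\rho/d\pi$ under the transpose of $P_t^\zeta$. It is holomorphic in $\zeta$, with $\|p_\zeta\|_{L^1(\pi)}\le15e$. For real $\zeta$, it is the density of $\rho P_t^\zeta$.

Fix $x\in[0,1]$ and expand $p_{x+\tau}=\sum_jc_j\tau^j$. Put $r=\omega/2$ and $G=\sum_j|c_j|r^j$. Cauchy's estimates give $\int G\,d\pi\le30e$. Almost everywhere, for all real $|\tau|\le r$,
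$$0\le p_{x+\tau}\le c_0+c_1\tau+G\tau^2/r^2.$$
Where $c_0=0$, this forces $c_1=0$. Elsewhere, taking $\tau=\pm r\sqrt{c_0/G}$ gives $c_1^2\le4c_0G/r^2$. Hence $\int(\partial_xp_x)^2/p_x\,d\pi\le Cq$. By Cauchy–Schwarz,
$$\int(\sqrt{p_\varepsilon}-\sqrt{p_0})^2d\pi\le\frac\varepsilon4\int_0^\varepsilon\!\!\int\frac{(\partial_xp_x)^2}{p_x}\,d\pi\,dx\le C\varepsilon^2(1+K).$$

For general $\rho$ of finite relative entropy, partition $\Omega$ according to the value $j=\lfloor\log_+(d\rho/d\pi)\rfloor$. Let $w_j$ be the $\rho$-mass of the $j$th cell. The conditional law on that cell has density at most $e^{j+1}/w_j$. By joint convexity of $H^2$,
$$H^2(\rho P_t^\varepsilon,\rho P_t^0)\le C\varepsilon^2\sum_jw_j\big(2+j+\log(1/w_j)\big).$$
Finally, $\sum jw_j\le\mathrm{KL}(\rho\|\pi)+1$. Comparison with the weights $2^{-j-1}$ gives $\sum w_j\log(1/w_j)\le\sum(j+1)w_j$. ∎

## 4. Proof of Theorem 1

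Let $S'$ replace $z_i$ by $z_i'$. Let $\pi=e^{-\beta L_S}\gamma/\mathcal N$ be the Gibbs probability measure, and set
$$u=a=\ell(\cdot,z_i)-\ell(\cdot,z_i'),\qquad\varepsilon=\beta/n. \tag{6}$$
We may assume $\varepsilon\le1$. Then $P^0_t$ and $P_t^\varepsilon$ are the semigroups of (1) for $S$ and $S'$. Also $\mathrm{KL}(\gamma\|\pi)=\beta\int L_S\,d\gamma+\log\mathcal N\le\beta$. Theorem 4(b) gives the Hellinger bound.

The signs $R_i$ are independent, so $\mathrm{CMI}\le\sum_iI(W_t;R_i\mid Z^\pm,R_{-i})$. Each summand is an average of Jensen–Shannon divergences between outputs on neighbours. From $\mathrm{KL}\le\chi^2$ we get
$$\mathrm{JS}(p,p')\le\frac12\int\frac{(p-p')^2}{p+p'}\le H^2(p,p').$$
Thus $\mathrm{CMI}\le C\beta^3/n$.

The other branch is the argument of [10]. Since $\mathrm{KL}(\rho_t^S\|\pi)\le\mathrm{KL}(\gamma\|\pi)$, we have $\mathrm{KL}(\rho_t^S\|\gamma)\le\mathrm{KL}(\gamma\|\pi)-\log\mathcal N\le\beta$. Hence $\mathrm{CMI}\le I(W_t;S)\le\beta$. Now apply $|\mathrm{gen}|\le\sqrt{2\,\mathrm{CMI}/n}$. ∎

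The proof did not use that the prior is Gaussian. It also covers reflected Langevin dynamics in a box started from the uniform law. By the jump case, it covers continuous-time Metropolis chains started from the prior, with a data-independent proposal that is reversible for the prior.

## 5. Proof of Theorem 3

SGLD is not reversible, and its distance from the diffusion does not shrink with $n$. We therefore compare the two at complex values of $\zeta$. There an exponential loss is affordable, by the following form of the two-constants theorem.

**Lemma 6.** Let $F$ be holomorphic on $|\zeta|<r$ with $|F|\le M$, where $M\ge1$. If $|F|\le1$ on $(-r,r)$, then $|F'(0)|\le4(1+\log M)/r$.

*Proof.* The function $\tanh$ maps the strip $|\mathrm{Im}\,w|<\pi/4$ onto the unit disc. By the three-lines theorem, $|F(r\tanh w)|\le M^{4|\mathrm{Im}\,w|/\pi}$. This is at most $e$ for $|w|<\pi/(4+4\log M)$. Apply Cauchy's estimate on that disc. ∎

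Keep the notation (6). Take $q=\max\{4,\lceil\beta\rceil\}$, $\omega=1/(2\sqrt q)$ and $|\zeta|<\omega$. We may assume $\varepsilon\le\omega/2$, since otherwise the theorem is trivial.

In this section $A$ denotes a quantity of the form $\Lambda^C$, which may change from line to line. The norm $\|\cdot\|$ is that of $L^q(\gamma)$, or the corresponding operator norm. Put $[F]=\|\nabla F\|+\|\nabla^2F\|$ and $\Sigma=\sum_{k\le N}\eta_k^2$. Estimates involving derivatives are proved for smooth functions and extend by density.

### Step 1: the diffusion

Write $P_t=P_t^\zeta$ and $b=-\beta\nabla L_S+\zeta\nabla u$. The field $b$ and its first two derivatives are bounded by $A$. Changing from $\pi$ to $\gamma$ costs a factor at most $e^{\beta/q}\le e$, so Proposition 5 gives
$$\sup_t\|P_t\|\le C. \tag{7}$$

Let $T_t$ be the Ornstein–Uhlenbeck semigroup, with generator $\mathcal G=\Delta-x\cdot\nabla$. For scalar or tensor-valued $F$, Mehler's formula gives
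$$\nabla T_tF=e^{-t}T_t\nabla F,\qquad|\nabla T_tF|\le t^{-1/2}(T_t|F|^2)^{1/2},\qquad\|(T_t|F|^2)^{1/2}\|\le\|F\|.$$
Solve Duhamel's equation
$$P_t=T_t+\int_0^tT_{t-r}\,(b\cdot\nabla P_r)\,dr \tag{8}$$
by iteration on $(0,t_0]$, where $t_0\le1$. Since $\int_0^t(t-r)^{-1/2}r^{-1/2}dr=\pi$, each iteration multiplies $\sup_t\sqrt t\,\|\nabla\,\cdot\,\|$ and $\sup_t\sqrt t\,[\,\cdot\,]$ by at most $A\sqrt{t_0}$. So the series converges for a suitable $t_0=1/A$.

Its sum is holomorphic in $\zeta$ and is the diffusion semigroup for real $\zeta$. It therefore equals $P_t^\zeta$. The semigroup law extends to complex $\zeta$ in the same way. For $t\le t_0$, the series gives
$$\|\nabla P_tf\|\le2t^{-1/2}\|f\|,\qquad[P_tf]\le4t^{-1/2}\|\nabla f\|.$$
For general $t>0$, factor $P_t=P_\tau P_\tau P_{t-2\tau}$ with $\tau=\frac12\min\{t,t_0\}$. Together with (7) and (8), this gives
$$[P_tf]\le A(1+1/t)\|f\|,\qquad\|P_t-T_t\|\le A\sqrt t. \tag{9}$$

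We also need a commutator bound for vector fields $G$:
$$\|T_r(b\cdot G)-b\cdot T_rG\|\le Ar\,(\|G\|+\|\nabla G\|). \tag{10}$$
The difference on the left equals
$$\int_0^rT_\tau\big(\mathcal Gb\cdot T_{r-\tau}G+2\nabla b:\nabla T_{r-\tau}G\big)\,d\tau,$$
and $|\mathcal Gb|\le A(1+|x|)$. It remains to bound $X=\||x|\,G\|$. Gaussian integration by parts against the field $x|x|^{q-2}|G|^q$, followed by Hölder's inequality, gives
$$X^2\le(d+q)\|G\|^2+qX\|\nabla G\|.$$
So $X\le A(\|G\|+\|\nabla G\|)$. Applying this to $T_{r-\tau}G$ proves (10).

Now let $F=P_sf$ with $s>0$, let $h\le1$, and put $\eta=1-e^{-h}$. By (8) and (9),
$$\|\nabla P_rF-e^{-r}T_r\nabla F\|\le Ar(1+1/s)\|f\|.$$
Insert this in (8) at time $h$, apply (10), and use $\int_0^he^{-r}dr=\eta$. We obtain
$$\|P_hF-T_hF-\eta\,b\cdot T_h\nabla F\|\le Ah^2(1+1/s)\|f\|. \tag{11}$$

### Step 2: one step of SGLD

For a step of size $\eta$, put $h=-\log(1-\eta)\in[\eta,2\eta]$ and $\sigma^2=2\eta-\eta^2$. Split the noise as $\sigma\xi+\eta\xi'$, with $\xi,\xi'$ independent standard Gaussians. A step from $x$ lands at $X+\eta v$, where
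$$X=e^{-h}x+\sigma\xi,\qquad v=\xi'-\beta\sum_jp_j\nabla\ell(x,z_j).$$
Note that $\mathbb EF(X)=T_hF(x)$. For $S'$, replace $v$ by $v'=v+\beta p_i\nabla u(x)$. Call the two kernels $Q$ and $Q'$. We have
$$\mathbb Ev=-\beta\nabla L_S,\quad\mathbb E(v'-v)=\varepsilon\nabla u,\quad|v|,|v'|\le A+|\xi'|,\quad|v'-v|\le Ap_i.$$

Put $\mathsf e(\theta)=\exp(\theta\cdot\xi-|\theta|^2/2)$. Then $QF(x)=\mathbb E_\xi[F(X)D]$, where $D=\mathbb E_v\,\mathsf e(\eta v/\sigma)$. Define $D'$ likewise. Since $\eta^2/\sigma^2\le2\eta/3$, Cauchy–Schwarz gives, for any fixed vector $w$,
$$\mathbb E_\xi|G(X+\eta w)|\le e^{\eta|w|^2/3}\,(T_h|G|^2)^{1/2}(x). \tag{12}$$
Hence, for every $\eta\le\frac12$,
$$\|Q\|\le e^A,\qquad\sup_x\mathrm{TV}(Q(x,\cdot),Q'(x,\cdot))\le\sup_x\mathbb E\,\eta|v'-v|/\sigma\le A/n. \tag{13}$$

Call a step *small* if $\eta\le\eta_*=\Lambda^{-C_*}$, and *large* otherwise. The universal constant $C_*$ is fixed in Step 4. Once it is large enough, all the exponential moments of $\eta|v|^2$ used below are bounded. The quantities $A$ in (14)–(18) then do not depend on $C_*$.

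For small steps, Taylor's formula with integral remainder and (12) give
$$\begin{aligned}\|QF-T_hF+\eta\beta\nabla L_S\cdot T_h\nabla F\|&\le A\eta^2[F],\\ \|(Q'-Q)F-\eta\varepsilon\nabla u\cdot T_h\nabla F\|&\le A\varepsilon\eta^2[F].\end{aligned} \tag{14}$$
In the second line the remainder carries a factor $|v'-v|$, and we used $\mathbb Ep_i=1/n\le\varepsilon$.

Let $|\cdot|_r$ denote the $L^r$ norm in $\xi$. Gaussian integration gives
$$|\mathsf e(\theta)^{\pm1}|_{32}\le e^{C|\theta|^2},\qquad|\mathsf e(\theta)-\mathsf e(\theta')|_{32}\le C|\theta-\theta'|e^{C(|\theta|^2+|\theta'|^2)}.$$
By Jensen's inequality, uniformly in $x$,
$$|D^{\pm1}|_{32}\le A,\qquad|D-1|_{32}\le A\sqrt\eta,\qquad|D'-D|_{32}\le A\varepsilon\sqrt\eta. \tag{15}$$

### Step 3: an interpolating Markov kernel

For a small step, put $Y=(D'-D)/(\varepsilon D)$. Then $\mathbb E_\xi[DY]=0$ and $|Y|_{16}\le A\sqrt\eta$. Truncate and recentre:
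$$\tilde Y=Y1_{|Y|\le1}-\mathbb E_\xi[DY1_{|Y|\le1}].$$
Then $|\tilde Y|\le2$ and $\mathbb E_\xi[D\tilde Y]=0$. Since $|Y|1_{|Y|>1}\le Y^4$,
$$|D(Y-\tilde Y)|_2\le A\eta^2. \tag{16}$$

Define $Q^\zeta F(x)=\mathbb E_\xi[F(X)D(1+\zeta\tilde Y)]$. For real $\zeta\in(-\omega,\omega)$ this is a Markov kernel, and $Q^0=Q$. By (16),
$$\Big\|Q^\zeta-Q-\frac\zeta\varepsilon(Q'-Q)\Big\|\le A\eta^2,\qquad\sup_x\mathrm{TV}(Q^\varepsilon(x,\cdot),Q'(x,\cdot))\le\frac{A\eta^2}n. \tag{17}$$

Combining (9), (11), (14) and (17) gives $\|(Q^\zeta-P_h)P_s\|\le A\eta^2(1+1/s)$. Combining (7), (9), (15) and (17) bounds the same norm by $A\sqrt\eta$. Use the first bound for $s\ge h$ and the second for $s<h$. For all $s\ge0$ we get
$$\|(Q^\zeta-P_h)P_s\|\le A\eta^2+A\eta_*^{1/4}\,h\,(s+h)^{-3/4}\,1_{s\le1}. \tag{18}$$

For a large step, simply put $Q^\zeta=Q$.

### Step 4: products of steps

Consider a run of consecutive small steps, numbered from 1. With $s_k=h_{k+1}+\dots+h_j$,
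$$Q_1^\zeta\cdots Q_j^\zeta=P_{s_0}+\sum_{k=1}^jQ_1^\zeta\cdots Q_{k-1}^\zeta(Q_k^\zeta-P_{h_k})P_{s_k}.$$
The singular terms in (18) satisfy
$$\sum_kh_k(s_k+h_k)^{-3/4}1_{s_k\le1}\le\int_0^2s^{-3/4}ds<5.$$
Fix $C_*$ so that $5A\eta_*^{1/4}\le\frac12$ for the $A$ in (18). Let $M_j=\max_{0\le l\le j}\|Q_1^\zeta\cdots Q_l^\zeta\|$. Then
$$M_j\le C+\tfrac12M_j+A\sum_{k\le j}\eta_k^2M_{k-1}.$$
By the discrete Gronwall inequality, $M_j\le2C\exp(2A\sum_{k\le j}\eta_k^2)$.

The whole schedule has at most $\Sigma/\eta_*^2$ large steps. Each has norm at most $e^A$ and starts at most one new run. Therefore
$$\|Q_1^\zeta\cdots Q_N^\zeta\|\le Ce^{A\Sigma}.$$

For measurable $0\le g\le1$, put $F(\zeta)=\int Q_1^\zeta\cdots Q_N^\zeta g\,d\gamma$. This polynomial is bounded by $Ce^{A\Sigma}$ on $|\zeta|<\omega$, and by 1 on $(-\omega,\omega)$. Apply Lemma 6 with radius $\omega/2$ at each point of $[0,\varepsilon]$:
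$$|F(\varepsilon)-F(0)|\le C\varepsilon\sqrt q\,(1+A\Sigma)\le(C\beta^{3/2}+A\Sigma)/n.$$

Finally, replacing $Q_k^\varepsilon$ by $Q_k'$ costs at most $A\eta_k^2/n$ in total variation. For small steps this is (17). For large steps it follows from (13) and $1\le\eta_k^2/\eta_*^2$. Summing over $k$ proves Theorem 3. ∎

## 6. Proof of Theorem 2

We use $k\asymp\beta$ coordinates, each relaxing across a thin barrier whose height depends on the data. A coordinate is almost never on its barrier. Hence one bounded loss can modulate all $k$ barriers at full strength. A second term in the loss then reads out the information stored in the coordinates.

Fix a smooth function $\psi$ with $1_{[-1,1]}\le\psi\le1_{[-2,2]}$. Put $U(x)=(1+\tanh x)/2$. For a barrier height $M$, let $\delta=e^{-M}$.

### Step 1: one coordinate

For $|\theta|\le M$, let $V_\theta(x)=U(x)+(M+\theta)\psi(x/\delta)$, and consider
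$$dX_t=-(X_t+V_\theta'(X_t))\,dt+\sqrt2\,dB_t,\qquad X_0\sim N(0,1).$$

**Lemma 7.** There are universal $t_*,R,c_0,\tau>0$ with the following property. Put $s(x)=\tanh(x/\tau)$ and $F(\theta)=\mathbb E\,s(X_{t_*})$. For all large $M$,
$$F(\theta_2)-F(\theta_1)\ge c_0\quad\text{whenever }-M\le\theta_1\le0\text{ and }R\le\theta_2\le M.$$

*Proof.* Let $\pi_\theta\propto e^{-V_\theta}\gamma$. Its Lebesgue density $p$ is bounded by a universal multiple of the Gaussian density. The interval $[-2\delta,2\delta]$ has $\gamma$-mass at most $2\delta$, and outside it $d\gamma/d\pi_\theta\le e$. So, apart from mass $2\delta$, the law of $X_t$ is dominated by $e\pi_\theta$ at all times.

Since $U$ is increasing, $\int\mathrm{sgn}\,d\pi_\theta=-a_0+O(\delta)$ for a universal $a_0>0$.

Suppose $\theta\le0$. Then $\int_{-2\delta}^{2\delta}e^{V_\theta}dx\le4e$, and therefore
$$K:=\sup_{x>0}\int_x^\infty p\int_0^x\frac1p\le C.$$
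Muckenhoupt's inequality [17] states that $\int_0^\infty(f-f(0))^2p\le4K\int_0^\infty f'^2p$. The same argument applies on the negative half-line. Thus $\pi_\theta$ has spectral gap at least $c$, and
$$\mathbb E\,\mathrm{sgn}(X_t)\le-a_0+Ce^{-ct}+C\delta.$$

Suppose $\theta\ge R$. Let $\varphi$ be $x/\delta$ clipped to $[-1,1]$. Then $\int\varphi'^2d\pi_\theta\le Ce^{-R}$. By the spectral theorem, $\|P_t\varphi-\varphi\|_{L^2(\pi_\theta)}^2\le Cte^{-R}$. Since $\varphi$ is odd and $\gamma$ is symmetric,
$$\mathbb E\,\mathrm{sgn}(X_t)\ge-C\sqrt{te^{-R}}-C\delta.$$

Replacing $\mathrm{sgn}$ by $s$ changes these expectations by $O(\tau+\delta)$. Choose $\tau$ small, then $t_*$ large, then $R$ large. ∎

### Step 2: the loss

Let $D$ be a large universal constant, chosen last. Until then, $c$ and $C$ do not depend on $D$. Set
$$\beta_0=40D,\qquad d=k=\lfloor\beta/(40D)\rfloor,\qquad M=Dk,\qquad\alpha=\min\{k,\sqrt n\}.$$
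Let $\nu$ be uniform on $\{\pm1\}^k$, and write $\bar Z_j=\frac1n\sum_{l=1}^nZ_{lj}$. Define
$$m(\theta)=\mathbb E[Z_{11}F(\theta+\alpha\bar Z_1)].$$

Put $\Theta=\frac\alpha n\sum_{l\ge2}Z_{l1}$, so that $\mathbb E\Theta^2\le1$. For a constant $R'\le D-1$,
$$\int_{-R'}^{R'}m(\theta)\,d\theta=\frac12\,\mathbb E\int_{-\alpha/n}^{\alpha/n}\big[F(R'+\Theta+v)-F(-R'+\Theta+v)\big]dv.$$
The bracket is at least $c_0$ when $|\Theta|\le R'-R-1$, and is always at least $-2$. By Chebyshev's inequality, the right side is at least $c_0\alpha/(2n)$ for a large universal $R'$. So some $\theta_0\in[-R',R']$ satisfies
$$c\alpha/n\le m:=m(\theta_0)\le n^{-1/2}. \tag{19}$$
The upper bound holds because, by symmetry, $m\le\mathbb E|\bar Z_1|$.

Define the barrier term and the readout term by
$$B(x,z)=\sum_{j=1}^k(M+\theta_0+\alpha z_j)\,\psi(x_j/\delta),\qquad f(x,z)=\mathrm{Im}\prod_{j=1}^k\Big(1+\frac{iz_js(x_j)}{\sqrt k}\Big).$$
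The coefficients in $B$ lie in $[0,2M]$. Also $|f|\le\sqrt e<2$ and $\int f(x,z)\,\nu(dz)=0$.

Let $\chi(x)=\chi_0\big(\sum_j\psi(x_j/2\delta)\big)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals 1 on $[0,14]$ and vanishes on $[15,\infty)$. For a small universal $\kappa\le1$, define
$$\Phi_0=\sum_jU(x_j)+B,\qquad\Phi_1=\Phi_0+\kappa k(2-f),\qquad\Phi_2=\Phi_1-(1-\chi)B.$$
Since $0\le\Phi_2\le5k+30M\le\beta$, the loss $\ell=\Phi_2/\beta$ takes values in $[0,1]$. This is our example.

Let $\mathbb P_r$ be the joint law of $S$ and the path of (1) on $[0,t_*]$ when $\beta\ell$ is replaced by $\Phi_r$. Write $W=W_{t_*}$, with coordinates $W^j$. Put
$$G_S=\frac1n\sum_lf(\cdot,Z_l),\qquad g(x,z)=\alpha\chi(x)\sum_jz_j\psi(x_j/\delta).$$
Then
$$\beta\cdot\mathrm{gen}=\kappa k\,\mathbb E_2G_S(W)-\mathbb E_2\,g(W,Z_1). \tag{20}$$
The target scale is $\Delta=\sqrt k\,\alpha/n$. Since $k\le n$, we have $\Delta\ge k/n$.

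### Step 3: the product process

Under $\mathbb P_0$, the pairs $\big((Z_{lj})_{l\le n},W^j\big)$ are independent over $j$. By (19), $\sqrt k\,m\le1$. Hence
$$\mathbb E_0G_S(W)=\mathrm{Im}\,(1+im/\sqrt k)^k\ge\sin\big(k\arctan(m/\sqrt k)\big)\ge c\Delta. \tag{21}$$

Reveal these pairs one at a time. The $j$th martingale increment of $G_S(W)$ is
$$\mathrm{Im}\Big[\Big(1+\frac{im}{\sqrt k}\Big)^{k-j}\frac i{n\sqrt k}\sum_lc_l\big(Z_{lj}s(W^j)-m\big)\Big],\qquad c_l=\prod_{j'<j}\Big(1+\frac{iZ_{lj'}s(W^{j'})}{\sqrt k}\Big).$$
Its absolute value is at most $Ck^{-1/2}\big(|\frac1n\sum_lc_lZ_{lj}|+n^{-1/2}\big)$. The $c_l$ are bounded and already revealed. By Hoeffding's inequality, the increment is conditionally sub-Gaussian with variance proxy $C/(nk)$. So under $\mathbb P_0$, the centred variable $G_S(W)-\mathbb E_0G_S(W)$ is sub-Gaussian with variance proxy $C/n$.

### Step 4: adding the readout

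We claim that
$$\mathbb E\sup_x|\nabla G_S(x)|^2\le C/n. \tag{22}$$
View $f$ and $G_S$ as multi-affine functions of $y=(s(x_j))_j\in[-1,1]^k$. Then $|\nabla_yG_S|$ is convex in each coordinate, so it is maximal at a vertex. At a vertex $y$, for any unit vector $v$,
$$v\cdot\nabla_yf=\mathrm{Im}\Big[\prod_j\Big(1+\frac{iz_jy_j}{\sqrt k}\Big)\frac{i\,v\cdot z/\sqrt k+v\cdot y/k}{1+1/k}\Big].$$
This has mean zero in $z$, and its absolute value is at most $2k^{-1/2}(|v\cdot z|+1)$. Hence $v\cdot\nabla_yG_S$ is sub-Gaussian with variance proxy $C/(nk)$. Take the maximum over the $2^k$ vertices and a $\frac12$-net of at most $5^k$ unit vectors. Since $|s'|\le C$, this proves (22).

Girsanov's theorem and (22) give $\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le C\kappa^2k^2/n$. By the Donsker–Varadhan inequality and Step 3,
$$|\mathbb E_1G_S(W)-\mathbb E_0G_S(W)|\le C\kappa k/n\le C\kappa\Delta.$$
Fix $\kappa$ small enough that (21) yields $\mathbb E_1G_S(W)\ge c\Delta$.

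### Step 5: adding the cutoff

Let $\mathcal B$ be the event that the path reaches $\{\sum_j\psi(x_j/2\delta)\ge14\}$ by time $t_*$. Given $S$, the laws $\mathbb P_1$ and $\mathbb P_2$ agree off $\mathcal B$.

Fix $S$ and $r\in\{1,2\}$. Let $\bar\Phi=\frac1n\sum_l\Phi_r(\cdot,Z_l)$ and $\pi\propto e^{-\bar\Phi}\gamma$. We have $0\le\bar\Phi\le5k+2M\sum_j\psi(x_j/\delta)$. Since $\delta=e^{-M}$, it follows that $\int\bar\Phi\,d\gamma\le9k$ and $\int e^{\bar\Phi/2}d\gamma\le e^{5k/2}3^k$. Therefore
$$\pi\le e^{9k}\gamma,\qquad\int(d\gamma/d\pi)^{1/2}\,d\gamma\le e^{4k}. \tag{23}$$

Take $r=1$, let $\mathcal L$ be the generator, and put
$$\varphi(x)=\sum_{|I|=14}\ \prod_{j\in I}\psi(x_j/4\delta).$$
On $\mathcal B$, the path reaches $\{\varphi\ge1\}$. Applied to one summand, $\mathcal L$ gives a function bounded by $CM\delta^{-2}$ and supported on a set of $\gamma$-measure at most $C\delta^{14}$. By Itô's formula, the process started from $\pi$ gives $\mathcal B$ probability at most
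$$\int\varphi\,d\pi+t_*\int|\mathcal L\varphi|\,d\pi\le e^{Ck}M\delta^{12}.$$
Hölder's inequality with exponents $3/2$ and $3$, together with (23), transfers this to the initial law $\gamma$:
$$\mathbb P_1(\mathcal B\mid S)=\mathbb P_2(\mathcal B\mid S)\le e^{Ck}M\delta^4 .$$

Both $\Phi_1$ and $\Phi_2$ are $(CkM/\delta)$-Lipschitz. By Girsanov's theorem and $H^2\le\mathrm{KL}$, the path laws $P,P'$ on neighbours satisfy $H(P,P')\le CkM/(\delta n)$. Cauchy–Schwarz gives
$$|P-P'|(\mathcal B)\le H(P,P')\big(\sqrt{P(\mathcal B)}+\sqrt{P'(\mathcal B)}\big).$$
Apply (3) on path space to the function $f(W,z)1_{\mathcal B}$. For $r=1,2$,
$$|\mathbb E_r[G_S(W)1_{\mathcal B}]|\le e^{Ck}M^2\delta/n.$$
As $D\to\infty$, the quantity $e^{Ck}(Dk)^2e^{-Dk}$ tends to zero uniformly in $k\ge1$. Since $\Delta\ge1/n$, for large $D$ we obtain
$$\mathbb E_2G_S(W)\ge c\Delta. \tag{24}$$

### Step 6: the barrier term

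Apply Theorem 4(a) with $q=4k$ and the measure $\pi$ for $r=2$. Replacing one sample changes $\bar\Phi$ by at most $\varepsilon=34k/n\le1$. By (23) and Jensen's inequality, $\|d\gamma/d\pi\|_{L^{q'}(\pi)}\le C$.

The function $g(\cdot,z)$ is bounded by $15\alpha$, and its support has $\pi$-measure at most $2k\delta e^{9k}$. Hence $\|g(\cdot,z)\|_{L^q(\pi)}\le C\alpha e^{-D/4}$. By (3) and Hölder's inequality,
$$|\mathbb E_2\,g(W,Z_1)|\le C\,\frac kn\sqrt k\,\alpha\,e^{-D/4}=Ce^{-D/4}k\Delta.$$

Insert this and (24) into (20), and fix $D$ large. Then $\beta\cdot\mathrm{gen}\ge ck\Delta$. Since $k\ge\beta/(80D)$ and $\Delta=\min\{k^{3/2}/n,\sqrt{k/n}\}$, Theorem 2 follows. ∎

## 7. Scope

The upper bounds assume a bounded training loss and initialization from the prior. The loss in Theorem 2 has a Lipschitz constant exponential in $\beta$, so that theorem concerns bounds that are uniform over landscapes. With a constant step size $\eta$, Theorem 3 keeps the rate $1/n$ for order $\eta^{-2}$ iterations, compared with order $\eta^{-1}$ in [4]. We do not know whether the term $\sum\eta_k^2$ can be removed while keeping polynomial constants.
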